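\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\cE{{\mathcal E}}
\newcommand\dto{\overset{d}{\to}}
\newcommand\vs{\varsigma}
\DeclareMathOperator{\nb}{nb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Gaussian limits and first-order transitions\\ in stochastic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the central limit theorem can fail in the thermodynamic regime for a classical functional of homogeneous binomial and Poisson point processes. In every dimension $d\ge3$ and for all large mean degrees, the size of a maximum matching in the bipartite random geometric graph has a non-Gaussian limit law, which we identify. In the plane the limit is always Gaussian. The cause is a first-order phase transition. We prove that Betti numbers can undergo such a transition too: for a random simplicial complex of finite range in dimension $d\ge3$, the limiting Betti number is not differentiable and strong stabilization fails.
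\end{abstract}

\section{Introduction}

This paper identifies an obstruction to stabilization and to central limit theorems (CLT) in the thermodynamic regime. It appears for bounded add one costs, local interactions and homogeneous input, and it needs at least three dimensions.

We first recall the positive theory. Penrose and Yukich \cite{PY} proved a CLT for functionals of uniform samples whose add one cost stabilizes, meaning that it is determined by the points nearby. Trinh \cite{Trinh} extended this to non-uniform densities. For Betti numbers of \v Cech complexes he had to restrict the radius to a range where strong stabilization was available. Further CLTs for Betti numbers are in \cite{YSA,HST,KP,Tada}. Stabilization is often hard to verify, and one may ask whether it is only a technical hypothesis. In the plane there is good evidence for this: Su \cite{Su} recently obtained CLTs for the traveling salesman and minimal matching problems from a bound on boundary effects alone. We show that in higher dimensions the hypothesis marks a real boundary.

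Take two independent samples of $n$ uniform points in $[0,1]^d$, and join points of different samples that are within distance $(\lambda/n)^{1/d}$. Let $M_n$ be the size of a maximum matching in this graph. One new point changes $M_n$ by at most one, and $M_n$ is additive over components. Laws of large numbers for optimization problems of this kind are studied in \cite{MP}. Our first result (Theorem~\ref{thm:match}) is that for $d\ge3$ and large $\lambda$,
\[
 \frac{M_n-\Ex M_n}{\sqrt n}\dto\sigma G_1-\kappa\bigl(|G_2|-\Ex|G_2|\bigr),\qquad\kappa>0,
\]
where $G_1,G_2$ are independent standard Gaussians. The Poissonized version has a limit of the same form. For $d=2$ the limit is Gaussian for every $\lambda$ (Theorem~\ref{thm:plane}). The graph has two phases. In each of them one of the samples is fully matched apart from local defects, and fluctuations of order $\sqrt n$ decide which phase occurs in the whole cube.

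These two phases are exchanged by a symmetry. Homology offers no such symmetry in general, and our second result does without one. We consider a random two-dimensional complex over $\Z^d$, $d\ge3$, made of a fixed local graph and a Poisson process of discs of bounded size. We prove that at some intensity the derivative of the limiting Betti number jumps from nearly $0$ to nearly $1$ (Theorem~\ref{thm:betti}). Hence finite range, independence and stationarity do not imply strong stabilization of Betti numbers. This complex is constructed for the purpose. We do not decide whether the \v Cech complex has such a transition, and we do not treat the matching problem at intermediate $\lambda$.

As far as we know, both results are new in Euclidean geometry. They have mean-field relatives: the discontinuous transition of Linial and Peled \cite{LP}, and the two competing phases of sparse random matrices \cite{CCKLR,GKSS}. In another direction, the quadratic transport cost has non-Gaussian limits for $d=2,3$ \cite{FM} and a Gaussian limit for $d\ge5$ \cite{Feng}. That effect comes from an unbounded long-range response and occurs on a larger scale than $\sqrt n$. Ours persists in all high dimensions.

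The methods come from the random field Ising model, which orders for $d\ge3$ \cite{Imbrie,BK} and does not for $d=2$ \cite{AW}; a CLT for that model is in \cite{Chatterjee}. We use the coarse graining of Chalker \cite{Chalker} and Fisher, Fr\"ohlich and Spencer \cite{FFS}. For matchings we combine Ruelle's contours \cite{Ruelle} with the idea of Ding and Zhuang \cite{DZ} of flipping the disorder inside a contour. For Betti numbers no flip is available. We replace it by conditional expectations and superadditivity, and we locate the transition by an induction on the volume, in the spirit of Zahradn\'{\i}k \cite{Z}.

Section 2 collects the tools. Section 3 treats matchings, and Section 4 treats Betti numbers.

\section{Probabilistic ingredients}

Constants $C,c>0$ depend only on $d$ unless stated otherwise. Two sites of $\Z^d$ are \emph{adjacent} if their $\ell^\infty$ distance is one, and connectivity refers to this relation. A \emph{bond} is a pair of sites at Euclidean distance one. We write $\partial\Lambda$ for the set of bonds with exactly one end in $\Lambda$. Inside a box, only the bonds of the box are counted.

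\subsection{Poisson functionals}
Let $F$ be a functional of a Poisson process of total mass $v$, with add one cost bounded by one in absolute value. Then \cite{Wu}
\begin{equation}\label{conc}
 \Ex e^{s(F-\Ex F)}\le e^{vs^2}\ \ (|s|\le1),\qquad
 \Prob(|F-\Ex F|>t)\le2e^{-\min(t^2/4v,\,t/2)}.
\end{equation}
At most $C^q$ connected sets of $q$ sites contain a given site $x$. Let $\rho_y$ be independent Poisson variables with means at most $CN$. Then \eqref{conc} shows that for $\eta>0$ and $N\ge N_0(\eta)$,
\begin{equation}\label{animal}
 \Prob\Big(\sum_{y\in\Gamma}|\rho_y-\Ex\rho_y|>\eta Nq\text{ for some such set }\Gamma\Big)\le e^{-c(\eta)Nq}.
\end{equation}

\subsection{Contours}
The first lemma and its proof follow Tim\'ar \cite{Timar}.

\begin{lemma}\label{lem:bdry}
Let $\Gamma$ be a connected subset of a box or of $\Z^d$, and let $K$ be a component of its complement. The sites of $K$ adjacent to $\Gamma$ form a connected set, and so do the sites of $\Gamma$ adjacent to $K$.
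\end{lemma}
\begin{proof}
Each triangle of the adjacency graph contains zero or two edges from $\Gamma$ to $K$. Divide these edges into classes by linking two that lie in a common triangle. Triangles generate the cycle space, so every cycle meets every class an even number of times. Any two of these edges lie on a cycle that contains no third one. Hence there is only one class.
\end{proof}

The next lemma is a version of the estimate in \cite{Chalker,FFS}. It is the step that requires $d\ge3$.

\begin{lemma}\label{lem:chain}
Let $d\ge3$, and let $\mathbb B$ be a cube of sites whose side is a power of two. Let $(Z_\Lambda)_{\Lambda\subset\mathbb B}$ satisfy $Z_\emptyset=0$ and
\begin{equation}\label{incr}
 \Prob(|Z_\Lambda-Z_{\Lambda'}|>t)\le4\exp\Big(-c_0\min\Big(\frac{t^2}{N|\Lambda\triangle\Lambda'|},\,t\Big)\Big).
\end{equation}
Let $\mathcal A_q(x)$ consist of the sets $\Lambda$ with $|\Lambda|\le|\mathbb B|/2$ for which some connected set $\Gamma\ni x$ of at most $q$ sites contains an end of every bond of $\partial\Lambda$. For $0<\eta<1$ there are $N_0,c'>0$, depending only on $d,c_0,\eta$, such that for $N\ge N_0$ and all $q\ge1$,
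\[
 \Prob\Big(\max_{\Lambda\in\mathcal A_q(x)}|Z_\Lambda|>\eta Nq\Big)\le e^{-c'Nq^{1/3}}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda_j$ be the union of the dyadic cubes of side $2^j$ that are more than half filled by $\Lambda$. The isoperimetric inequality in a cube gives $|\Lambda_j\triangle\Lambda|\le C2^jq$. If two cubes share a face and only one of them lies in $\Lambda_j$, their union contains at least $c2^{j(d-1)}$ bonds of $\partial\Lambda$. So $\Lambda_j$ has at most $h_j=Cq2^{-j(d-1)}$ boundary faces. Since $|\Lambda|\le|\mathbb B|/2$, it is empty as soon as $h_j<1$ or $2^j$ is the side of $\mathbb B$.

Each boundary face lies within $C2^j$ of $\Gamma$. List the faces along a walk of length at most $2q$ that starts at $x$ and covers $\Gamma$. In units of $2^j$, their successive distances sum to at most $Cq2^{-j}$. Hence there are at most $\exp(C(j+1)h_j)$ possible pairs $(\Lambda_j,\Lambda_{j+1})$. For each pair, \eqref{incr} gives
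\[
 \Prob\Big(|Z_{\Lambda_j}-Z_{\Lambda_{j+1}}|>\frac{\eta Nq}{2(j+1)^2}\Big)\le4\exp\Big(-\frac{cc_0\eta^2Nq}{2^j(j+1)^4}\Big).
\]
As $d\ge3$, this exponent exceeds twice the entropy $C(j+1)h_j$ for all $j$ once $N$ is large. Sum over the relevant $j$, for which $2^j\le C\sqrt q$.
\end{proof}

\subsection{CLT for two samples}
Fix $\lambda>0$ and put $\Omega=[0,L]^d$ with $L=(n/\lambda)^{1/d}$. A configuration is a pair $\omega=(X,Y)$ of finite subsets of $\Omega$, and we refer to $X$ and $Y$ as colors. For a colored point $p$, let $D_pF$ be the add one cost of $F$. Under $\Prob_{n_1,n_2}$, the sets $X$ and $Y$ consist of $n_1$ and $n_2$ independent uniform points. The following is a variant of the martingale argument in \cite{PY}.

\begin{lemma}\label{lem:clt}
Let $F=F_n$ have uniformly bounded add one costs. Let $\Delta_j(p;\omega)$ be uniformly bounded and translation-covariant, and let it depend only on the points within distance $j+1$ of $p$. Suppose that for a uniformly placed point $p$ of either color,
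\begin{equation}\label{local}
 \lim_{j\to\infty}\limsup_{n\to\infty}\ \max_{|n_i-n|\le\sqrt n\log n}\Prob_{n_1,n_2}(D_pF\ne\Delta_j(p))=0.
\end{equation}
Then there is $v\ge0$ such that, whenever $n_i=n+O(\sqrt n)$, the variable $(F-\Ex F)/\sqrt n$ has variance tending to $v$ and converges in law to $\mathcal N(0,v)$.

Suppose also that for $X$-points $p$ and large $j$, $\Delta_j(p)$ has mean at least $1/2$ under Poisson input of intensity $\lambda$ for each color, and vanishes when no $Y$-point is within distance one of $p$. Then $v>0$.
\end{lemma}
\begin{proof}
Reveal the $Y$-points and then the $X$-points, one at a time. Let $U_s(x)$ be the conditional expectation, given the points revealed before step $s$, of the cost of adding the $s$th point at $x$ to all the other points. The $s$th martingale difference of $F$ is bounded. Its conditional variance is the variance of $U_s(x)$ over uniform $x\in\Omega$.

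Define $W_s$ in the same way from $\Delta_j$. By \eqref{local}, $\Ex(U_s(x)-W_s(x))^2$ is small on average over $x$ when $j$ is large. The value $W_s(x)$ depends only on the revealed points near $x$. In one or two disjoint balls of fixed radius, the revealed and unrevealed points converge in total variation to independent Poisson processes, whose intensities are determined by $\lim s/n$. Hence the spatial averages of $W_s$ and $W_s^2$ converge in $L^2$ to constants. Letting $j\to\infty$, we see that the sum of the conditional variances, divided by $n$, converges in $L^1$ to a constant $v$. The martingale CLT \cite[Corollary 3.1]{HH} applies.

Under the last hypothesis, at each $X$-step $W_s$ has limiting spatial mean at least $1/2$ and vanishes on a fraction $e^{-\lambda|B(0,1)|}$ of $\Omega$. Thus $v\ge e^{-\lambda|B(0,1)|}/4$.
\end{proof}

\section{Limit theorems for maximum matchings}

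Join $x\in X$ and $y\in Y$ when $|x-y|\le1$. Let $M$ be the size of a maximum matching. By K\"onig's theorem, the largest independent set has size $\alpha=|X|+|Y|-M$. \emph{Poisson input} means that $X$ and $Y$ are independent Poisson processes of intensity $\lambda$.

\begin{theorem}\label{thm:match}
Let $d\ge3$ and $\lambda\ge\lambda_0(d)$. There are constants $\sigma\ge0$, $\kappa>0$ and $\theta>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $n_i=n+O(\sqrt n)$ and $(n_1-n_2)/\sqrt n\to a$, then under $\Prob_{n_1,n_2}$,
\[
 \frac{M-\Ex M}{\sqrt n}\dto\sigma G_1-|\kappa G_2+\theta a/2|+\Ex|\kappa G_2+\theta a/2|.
\]
\item[\rm(ii)] For Poisson input the same holds with $a=0$, with $\kappa$ replaced by $(\kappa^2+\theta^2/2)^{1/2}$, and with $\sigma$ replaced by some $\sigma'\ge\sigma$.
\end{itemize}
Here $G_1,G_2$ are independent standard Gaussians.
\end{theorem}

None of these laws is Gaussian, by Cram\'er's decomposition theorem.

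\begin{remark}
Put independent random weights with a continuous law on the edges. The resulting matrix $\R^X\to\R^Y$ has rank $M$ almost surely. So for $n_1=n_2=n$, both Betti numbers of this two-term chain complex have non-Gaussian limits.
\end{remark}

\subsection{Two add one costs}
For $A\subset Y$, let $\nb(A)\subset X$ be its set of neighbors, and put
\[
 g(A)=|A|-|\nb(A)|,\qquad\nu(A)=\max_{A'\subset A}g(A').
\]
By Hall's theorem, $\nu(A)$ is the number of points of $A$ missed by a maximum matching of $A$ into $X$. In particular $\alpha=|X|+\nu(Y)$. A \emph{circuit} is a minimal subset of $Y$ that cannot be matched into $X$.

Let $\Delta(p;A)$ be the increment of $|X|+\nu(A)$ when $p$ is added to $X$ or to $A$, according to its color. For a $Y$-point, $\Delta(p;A)=1$ if $p$ lies in a circuit of $A\cup\{p\}$, and it is $0$ otherwise. For an $X$-point, $\Delta(p;A)=0$ if $p$ is a neighbor of a point in a circuit of $A$, and it is $1$ otherwise. In both cases $\Delta(p;A)$ is monotone in $A$.

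Put $\Delta_j^+(p)=\Delta(p;Y\cap B(p,j))$, and define $\Delta^-_j$ by exchanging the colors. For Poisson input on $\R^d$ these have monotone limits $\Delta^\pm_\infty$. For an $X$-point $p$, monotonicity gives
\begin{equation}\label{sandwich}
 \Delta_j^-(p)\le D_p\alpha\le\Delta_j^+(p),
\end{equation}
and we set $\theta=\Ex[\Delta_\infty^+(p)-\Delta_\infty^-(p)]$. For a $Y$-point the inequalities are reversed.

\subsection{States and contours}
Divide $\Omega$ into cells of side $s\in(1/(4\sqrt d),1/(2\sqrt d)]$, with $L/s$ a power of two, and regard the cells as sites. Put $N=\lambda s^d$ and $\ell_0=\lceil8\sqrt d\rceil+1$. Points in equal or adjacent cells are within distance one. Points within distance two lie in cells at $\ell^\infty$ distance at most $\ell_0$.

A \emph{state} is an independent set $I$ together with a sign $+$, $-$ or $0$ for each cell, such that:
\begin{itemize}
\item $I$ has only $X$-points in $+$ cells, only $Y$-points in $-$ cells, and no points in $0$ cells;
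\item no $+$ cell is adjacent to a $-$ cell.
\end{itemize}
Every independent set gives a state, by assigning $0$ to the cells it does not meet. The \emph{contours} of a state are the components of the set of cells within distance $\ell_0$ of a $0$ cell.

Let $\Gamma$ be a contour and $K$ a component of its complement. No cell outside $\Gamma$ and within distance $\ell_0$ of it has sign $0$. By Lemma~\ref{lem:bdry}, all such cells in $K$ have the same sign. We call it the \emph{label} of $K$.

Call a state \emph{small} if each contour has at most $\sqrt L$ cells. For such a contour $\Gamma$, one component of the complement contains everything outside the bounding box of $\Gamma$. The complement of that component is the \emph{hull} of $\Gamma$. Two hulls are either nested, or disjoint and non-adjacent. The cells lying in no hull form the \emph{exterior}. The exterior contains all cells adjacent to a maximal hull. It is connected, since Lemma~\ref{lem:bdry} lets a path go around each maximal hull. So it has a constant sign.

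Let $\alpha^\pm$ be the maximum of $|I|$ over small states with exterior sign $\pm$. The add one costs of $\alpha$, $\alpha^+$ and $\alpha^-$ take values in $\{0,1\}$.

\begin{lemma}\label{lem:peierls}
Let $d\ge3$, $\lambda\ge\lambda_0$ and $F\in\{\alpha,\alpha^+,\alpha^-\}$, and let $L$ be large. Fix a cell $x$ and $q\ge1$. For Poisson input, the following holds with probability at least $1-e^{-c\lambda q^{1/3}}$. No maximizing state for $F$, in $\omega$ or in $\omega$ with any one point added, has a contour of $q$ cells containing $x$.
\end{lemma}
\begin{proof}
Let $\omega^\Lambda$ be $\omega$ with the colors exchanged in the set of cells $\Lambda$, and put $Z_\Lambda=F(\omega^\Lambda)-F(\omega)$. Given the points outside $\Lambda\triangle\Lambda'$, the variables $F(\omega^\Lambda)$ and $F(\omega^{\Lambda'})$ have the same mean. So \eqref{conc} gives \eqref{incr}.

Suppose a maximizing state has such a contour $\Gamma$. We choose a sign $\vs$ and let $\Lambda$ be the union of the components of $\Gamma^c$ with label $-\vs$. For $F=\alpha$, choose $\vs$ so that $\Lambda$ contains at most half of the cells. For $F=\alpha^\pm$, let $\vs$ be the label of the large component. In both cases $\Lambda\in\mathcal A_q(x)$.

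Exchange the colors and the signs in $\Lambda$. Give every cell of $\Gamma$ the sign $\vs$, and replace the part of $I$ in $\Gamma$ by all the points there of the corresponding color. Every cell within distance $\ell_0$ of $\Gamma$ now has sign $\vs$. Hence we obtain a state $I'$ for $\omega^\Lambda$. Its contours are the old ones other than $\Gamma$. When $F=\alpha^\pm$, it is small and has the same exterior sign as before.

At least $c_1q$ cells of $\Gamma$ had sign $0$, where $c_1=(2\ell_0+1)^{-d}$. Let $X_y,Y_y$ be the numbers of points of each color in the cell $y$. A nonzero cell held at most $\max(X_y,Y_y)$ points of $I$, and every cell of $\Gamma$ holds at least $\min(X_y,Y_y)$ points of $I'$. Therefore
\[
 Z_\Lambda\ge c_1Nq-\sum_{y\in\Gamma}\bigl(|X_y-N|+|Y_y-N|\bigr)-3,
\]
where the last term allows for an added point. Now apply \eqref{animal} and Lemma~\ref{lem:chain} with $\eta=c_1/4$.
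\end{proof}

Put $J=L^{1/(4d)}$. Let $\mathcal G$ be the event that all contours of all the maximizing states in Lemma~\ref{lem:peierls} have at most $J$ cells. A union bound gives $\Prob(\mathcal G^c)\le e^{-L^c}$ for large $L$. Conditioning on counts with $|n_i-n|\le\sqrt n\log n$ costs a factor at most $e^{C\log^2n}$. So a bound of the same form holds under $\Prob_{n_1,n_2}$. On $\mathcal G$ we have
\begin{equation}\label{max}
 \alpha=\max(\alpha^+,\alpha^-).
\end{equation}

\subsection{Each phase is Gaussian}

\begin{lemma}\label{lem:phase}
The functional $\alpha^\pm$ satisfies \eqref{local} with $\Delta_j=\Delta_j^\pm$. Moreover $\theta\ge1-Ce^{-c\lambda}$.
\end{lemma}
\begin{proof}
Consider $\alpha^+$ on the event $\mathcal G$. Take a maximizing state and put $A=I\cap Y$. No exterior cell is within distance $\ell_0$ of a $-$ cell, because a $0$ cell would lie between them. So two points of $A$ within distance two lie in the same maximal hull. Hence a chain in $A$ with steps at most two has diameter at most $J$.

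Let $U$ consist of $Y\cap B(p,J)$ and of the points of $A$ linked to $B(p,J)$ by such a chain. Then $U\subset B(p,3J)$, and $A\setminus U$ is at distance more than two from $U\cup\{p\}$.

Add the point $p$, including it in $U$ if it is a $Y$-point. Replace $A\cap U$ by a subset $A'$ of $U$ that maximizes $g$ in the new configuration. Among the $X$-points within distance one of $U\cup\{p\}$, take exactly those outside $\nb(A')$. This gives an independent set. In the old configuration $g(A\cap U)\le\nu(U)$, so the size has increased by at least $\Delta(p;U)$.

Reassign the signs of the cells meeting $B(p,4J)$ according to the points they now hold, with $0$ for cells holding none. Each new contour either lies in an old one or lies within distance $CJ$ of $p$. In the second case it has at most $CJ^d\le\sqrt L$ cells. Exterior cells far from $p$ remain exterior. So the new state is small with exterior sign $+$, and
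\[
 D_p\alpha^+\ge\Delta(p;U).
\]
Starting instead from a maximizing state with $p$ present, and removing $p$, gives $D_p\alpha^+\le\Delta(p;U')$ for a set $U'$ of the same kind. By monotonicity, $D_p\alpha^+$ lies between $\Delta_J^+(p)$ and $\Delta^+_{3J}(p)$.

Thus on $\mathcal G$, $D_p\alpha^+\ne\Delta^+_j(p)$ implies $\Delta^+_j(p)\ne\Delta^+_{3J}(p)$. In a ball of radius $3J+1$, binomial input is within $o(1)$ of Poisson input in total variation. Points $p$ that close to the boundary of $\Omega$ are negligible. So the limit superior in \eqref{local} is at most $\Prob(\Delta_j^+\ne\Delta^+_\infty)$, which tends to zero.

Finally, Lemma~\ref{lem:peierls} bounds the probability that the cell of $p$ is not exterior by $\sum_qCq^de^{-c\lambda q^{1/3}}\le Ce^{-c\lambda}$. An $X$-point in an exterior cell can be added to $I$, while a $Y$-point there cannot belong to $I$. Hence $\Ex\Delta_\infty^+(p)$ is at least $1-Ce^{-c\lambda}$ for an $X$-point and at most $Ce^{-c\lambda}$ for a $Y$-point. The bound on $\theta$ follows by color symmetry.
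\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Put $S=(\alpha^++\alpha^-)/2$ and $T=(\alpha^+-\alpha^-)/2$. By \eqref{max},
\[
 M=|X|+|Y|-S-|T|
\]
outside an event of probability $e^{-L^c}$. Lemmas~\ref{lem:clt} and \ref{lem:phase} apply to every linear combination of $S$ and $T$. So $(S-\Ex S,T-\Ex T)/\sqrt n$ has a Gaussian limit, which does not depend on the offsets $n_i-n$. When $n_1=n_2$, exchanging the colors preserves $S$ and reverses $T$. Hence the two limits are independent, and $\Ex T=0$ in that case. Call their variances $\sigma^2$ and $\kappa^2$.

If an $X$-point $p$ has no neighbor, then $\Delta_j^+(p)=\Delta_j^-(p)=1$. Also $\theta>1/2$ for large $\lambda$. The last part of Lemma~\ref{lem:clt}, applied to $2T$, gives $\kappa>0$.

By \eqref{local}, one more $X$-point changes $\Ex T$ by $\theta/2+o(1)$, and one more $Y$-point changes it by $-\theta/2+o(1)$. Either point changes $\Ex S$ by the same constant, up to $o(1)$. Hence $\Ex T=\theta(n_1-n_2)/2+o(\sqrt n)$. The variances are $O(n)$, so the means of the normalized variables converge as well. This proves (i).

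For (ii), condition on $|X|$ and $|Y|$. The variables $(|X|+|Y|-2n)/\sqrt n$ and $(|X|-|Y|)/\sqrt n$ converge to independent $\mathcal N(0,2)$ variables. The first shifts the mean of $|X|+|Y|-S$ linearly, and the second plays the role of $a$.
\end{proof}

\subsection{The plane}
The following argument is that of Aizenman and Wehr \cite{AW}; compare also \cite{Su}. It shows that the condition $d\ge3$ is sharp.

\begin{theorem}\label{thm:plane}
For $d=2$ and every $\lambda>0$, $(M-\Ex M)/\sqrt n$ has a Gaussian limit, both under $\Prob_{n,n}$ and for Poisson input.
\end{theorem}
\begin{proof}
By \eqref{sandwich} and Lemma~\ref{lem:clt}, with conditioning on the counts in the Poisson case, it suffices to show that $\theta=0$. Take Poisson input on $\R^2$. Put $F^+=|X\cap\Omega|+\nu(Y\cap\Omega)$, and define $F^-$ by exchanging the colors. Each of these differs from the independence number in $\Omega$ by at most the number of points outside $\Omega$ and within distance one of it.

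Raise the intensity of $X$ inside $\Omega$ to $\lambda+u/L$. Then $\Ex|F^+-F^-|\le C\lambda L$, uniformly in $u$. On the other hand, an $X$-point $p\in\Omega$ satisfies $D_p(F^+-F^-)\ge\Delta_\infty^+(p)-\Delta^-_\infty(p)$. The average of the right side over $\Omega$ tends to $\theta$ in probability when $u=0$, by the ergodic theorem. The same holds for every fixed $u$, because the likelihood ratio is bounded in $L^2$. Differentiating in $u$, we find that $\Ex(F^+-F^-)$ increases by at least $(\theta-o(1))uL$ between $0$ and $u$. Since $u$ is arbitrary, $\theta=0$.
\end{proof}

\section{A first-order transition for Betti numbers}

Place $m$ vertices on each bond of $\Z^d$. For each site $x$, join all pairs among the $2dm$ vertices on the bonds at $x$, and let $E_x$ be the set of these edges. Two sites joined by a bond share $b=\binom m2$ edges, and other pairs of sites share none. Put $a=|E_x|-db$, the number of edges per site.

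Independently at each site $x$, choose a Poisson number $\rho_x$ of uniformly random $k$-cycles of $E_x$, with $\Ex\rho_x=t$. Attach a disc, the cone over the cycle, to each of them. For finite $\Lambda$, let $K_\Lambda$ be the simplicial complex formed by the edges and discs of the sites in $\Lambda$. Homology is taken over $\F_2$. By superadditivity the limit along cubes
\[
 \hat\beta(t)=\lim_{\Lambda\uparrow\Z^d}\Ex\beta_2(K_\Lambda)/|\Lambda|
\]
exists. It is convex, and its one-sided derivatives lie in $[0,1]$.

\begin{theorem}\label{thm:betti}
Let $d\ge3$ and $0<\varepsilon_0<1/4$. If $k\ge k_0(d,\varepsilon_0)$ and $m\ge m_0(d,\varepsilon_0,k)$, there is $t_*>0$ such that
\[
 \hat\beta'(t_*-)\le\varepsilon_0,\qquad\hat\beta'(t_*+)\ge1-\varepsilon_0.
\]
At $t_*$ the functional $\beta_2$ is not strongly stabilizing. That is, with positive probability there is no radius beyond which changes of the discs leave the cost of adding a disc at the origin unchanged.
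\end{theorem}

We choose constants in this order: a small $\delta$ and a large $V_0$ depending on $d$, then a small $\varepsilon$, then $k$, then $m$. Throughout, $t\le2|E_x|\le Cb$.

Let $\nu^-(\Lambda)=\beta_2(K_\Lambda)$, the dimension of the space of linear relations among the boundaries of the discs in $\Lambda$. Let $\nu^+(\Lambda)$ be the dimension of the space of $1$-cochains that vanish on these boundaries and on every edge of every site outside $\Lambda$. The energies of the two phases are
\[
 \cE^-(\Lambda)=\nu^-(\Lambda),\qquad\cE^+(\Lambda)=\nu^+(\Lambda)+\sum_{x\in\Lambda}(\rho_x-a).
\]
Both have add one costs in $\{0,1\}$.

Put $u_x^\pm(\Lambda)=\nu^\pm(\Lambda)-\nu^\pm(\Lambda\setminus\{x\})$. This is the dimension of the restriction of the relevant space to the discs, or the edges, of $x$. So it increases with $\Lambda$. Adding discs increases $u^-_x$ and decreases $u^+_x$. The energies are superadditive, and they are additive over sets joined by no bond. Removing the sites along a cut therefore gives, for $A\subset A'$,
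\begin{equation}\label{cut}
 0\le\cE^\pm(A')-\cE^\pm(A)-\cE^\pm(A'\setminus A)\le\sum_xu_x^\pm(A'),
\end{equation}
where the sum runs over the sites of $A$ with a bond to $A'\setminus A$.

\subsection{One site}

\begin{lemma}\label{lem:site}
Let $k$ and then $m$ be large, depending on $\varepsilon$. Let $Z$ be a fixed space of cochains on $E_x$, of dimension $z$. Let $z'$ be the dimension of the subspace vanishing on the discs at $x$. Then
\[
 \Ex|z'-(z-t)_+|\le\varepsilon b.
\]
If $z\ge b/8$, a uniform $k$-cycle is annihilated by all of $Z$ with probability at most $\varepsilon$.
\end{lemma}
\begin{proof}
Let $v=2dm$, and fix a small $\eta>0$. The bias of a cochain $\phi$ is the mean of $(-1)^{\phi(\gamma)}$ over uniform $k$-cycles $\gamma$. It equals $v^{-k}\operatorname{tr}A^k+O(k^2/v)$, where $A$ is the symmetric matrix with entries $(-1)^{\phi(e)}$ and zero diagonal. Also $|\operatorname{tr}A^k|\le\|A\|^{k-2}v^2$.

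So if the bias exceeds $\eta$, then $\|A\|\ge(1-\zeta)v$, where $\zeta\to0$ as $k\to\infty$. In that case $A$ is within squared Frobenius distance $2\zeta v^2$ of a symmetric matrix of rank one. It therefore agrees with one of $2^{v+1}$ sign matrices outside $2\zeta v^2$ entries. Hence at most $2^{\eta b}$ cochains have bias above $\eta$.

It follows that $\Ex[2^{z'}\mid\rho_x]\le2^z((1+\eta)/2)^{\rho_x}+2^{\eta b}$. By Jensen's inequality,
\[
 \Ex[z'\mid\rho_x]\le(z-\rho_x)_++2\eta\rho_x+\eta b+1.
\]
Also $z'\ge(z-\rho_x)_+$ and $\Ex|\rho_x-t|\le\sqrt t$. This gives the first claim. The probability in the second claim equals the average bias over $Z$, so it is at most $\eta+2^{\eta b-z}$.
\end{proof}

Fix a finite set $B$ and a sign $\vs$. Give the sign $\vs$ to all sites outside $B$, and give signs to some sites of $B$. The other sites are \emph{free}. Let $S^+$ be the set of $+$ sites. Let $\nu$ be the dimension of the space of relations among the discs at free sites, modulo the edges of $S^+$. Define
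\[
 \Phi=\nu+(t-a)|S^+\cap B|-\tfrac b2|\partial S^+|.
\]
This depends only on the discs at free sites. A finite set $A$ touches $a|A|+\frac b2|\partial A|$ edges, and $a|A|-\frac b2|\partial A|$ of them belong to no other site. Hence, by rank and nullity, $\Phi=\cE^\vs(B)$ when all of $B$ is free.

Let $x$ be free, and let $\Phi^\pm$ be the value of $\Phi$ after $x$ receives the sign $\pm$. Consider the cochains that vanish on the edges of $S^+$ and on the discs at the other free sites. Let $Z$ be the space of their restrictions to $E_x$, and let $z,z'$ be as in Lemma~\ref{lem:site}. Rank and nullity give
\begin{equation}\label{step}
 \Phi-\Phi^-=\rho_x-z+z',\qquad\Phi-\Phi^+=\rho_x-t+z'.
\end{equation}
Write $\Ex_x$ for expectation over the discs at $x$. By Lemma~\ref{lem:site},
\begin{equation}\label{dich}
 \Ex_x|\Phi-\max(\Phi^+,\Phi^-)|\le2\varepsilon b.
\end{equation}
So any one site can be given a sign at almost no cost, whatever happens elsewhere.

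\subsection{Mean energies}
Order $\Z^d$ by increasing $\ell^\infty$ norm, and let $B_V$ consist of the first $V$ sites. Put
\[
 s_V^\pm(t)=\max_{x\in B_V}\Ex u_x^\pm(B_V)/b,\qquad
 J_V=\{t\le2|E_x|:\ s_V^+(t)\le\delta,\ s^-_V(t)\le\delta\}.
\]
The functions $s^\pm_V$ are continuous in $t$ and increase with $V$. Moreover $s_V^-$ increases in $t$ and $s^+_V$ decreases in $t$. Let $Q$ be a largest cube in $B_V$, let $\ell\ge cV^{1/d}$ be its side, and put $e^\pm=\Ex\cE^\pm(Q)/|Q|$.

\begin{lemma}\label{lem:mean}
If $t\in J_V$ and $\Lambda$ lies in a translate of $B_V$, then
\[
 \bigl|\Ex\cE^\pm(\Lambda)-e^\pm|\Lambda|\bigr|\le C\delta b|\partial\Lambda|.
\]
\end{lemma}
\begin{proof}
It suffices to treat $\nu^\pm$, and we drop the sign. Order $Q$, and let $w_x$ be the mean of $u_x$ in the set of sites up to and including $x$. Then $\sum_Qw_x=\Ex\nu(Q)$. By monotonicity, $\sum_Aw_x\ge\Ex\nu(A)$ for every $A\subset Q$. Apply this to $A$ and to $Q\setminus A$, and use \eqref{cut}. We find that $\sum_Aw_x-\Ex\nu(A)$ lies between $0$ and $\delta b$ times the number of bonds from $A$ to $Q\setminus A$.

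Now tile $\Z^d$ by copies of $Q$ with a uniformly random shift, and extend $w$ periodically. The mean of $w_x$ over the shift is $\Ex\nu(Q)/|Q|$. Cutting $\Lambda$ along the tiles changes $\Ex\nu(\Lambda)$ by at most $C\delta b|\Lambda|/\ell$ on average. Since $|\Lambda|\le C\ell^d$, the isoperimetric inequality gives $|\Lambda|/\ell\le C|\partial\Lambda|$.
\end{proof}

\subsection{The phase with larger mean energy is stable}

\begin{lemma}\label{lem:stable}
Let $V\ge V_0$ and $t\in J_V$, and suppose that $e^\vs\ge e^{-\vs}$. Let all of $B=B_{V+1}$ be free, with sign $\vs$ outside. For $x\in B$, the dimension $z$ in \eqref{step} satisfies
\begin{equation}\label{gap}
 \Prob\bigl(\vs(t-z)<b/5\bigr)\le C\varepsilon.
\end{equation}
Consequently $s^\vs_{V+1}(t)\le C\varepsilon$.
\end{lemma}
\begin{proof}
Give $x$ the sign $-\vs$, and let $\Phi_1$ be the resulting value of $\Phi$. We shall prove that
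\begin{equation}\label{cost}
 \Prob\bigl(\Phi_1\le\cE^\vs(B)-b/4\bigr)\ge1-\varepsilon.
\end{equation}
By \eqref{step} and Lemma~\ref{lem:site}, $\cE^\vs(B)-\Phi_1$ is within $2\varepsilon b$ of $(\vs(t-z))_+$ in $L^1$. So \eqref{cost} implies \eqref{gap}. Also $u_x^\vs(B)$ equals $\rho_x-z+z'$ when $\vs=-$ and equals $z'$ when $\vs=+$. It is thus within $2\varepsilon b$ of $(\vs(z-t))_+$ in $L^1$, which gives the last assertion.

\emph{Step 1: finding a contour.} We grow a connected set $\Gamma$ of explored sites, starting from $\{x\}$. A newly explored site of $B$ receives the sign that maximizes $\Phi$. A site outside $B$ keeps the sign $\vs$. There are two rules, with ties broken in a fixed order.
\begin{itemize}
\item[(a)] If two adjacent sites of $\Gamma$ have opposite signs and one of them is adjacent to an unexplored site, explore that site.
\item[(b)] Otherwise, by Lemma~\ref{lem:bdry}, the sites of $\Gamma$ adjacent to any component of $\Gamma^c$ have a common sign, the label of that component. If the infinite component has label $\vs$, stop. If not, explore the right neighbor of a site of $\Gamma$ with the largest first coordinate.
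\end{itemize}
The process stops because $B$ is finite. Let $\Lambda$ be the set of sites whose final sign or label is $-\vs$. Every site outside $B$ is joined to infinity outside $B$, so $\Lambda\subset B$. Every bond of $\partial\Lambda$ has both ends in $\Gamma$.

We claim that $|\Gamma|\le C|\partial\Lambda|$. A site explored under (a) is within a bounded distance of $\partial\Lambda$. Suppose that (b) explores $r$ sites. At the last of these steps, the sites of $\Gamma$ adjacent to the infinite component form a connected subset of $\Lambda$ that meets at least $r$ parallel hyperplanes. So $r\le|\partial\Lambda|$, and the claim follows.

\emph{Step 2: the cost of the exploration.} An exploration of $q$ sites is determined by its signs, so it has at most $2^q$ possible courses. Fix one, with sites $x=x_1,\dots,x_q$. Let $\Phi_j$ be the value of $\Phi$ after $j$ steps. For $j\ge2$, put $\xi_j=\Phi_{j-1}-\Ex_{x_j}\Phi_{j-1}$. This does not depend on the discs at $x_1,\dots,x_{j-1}$. Integrating over $x_2,x_3,\dots$ in turn and using \eqref{conc}, we get
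\[
 \Prob\Big(\sum_j\xi_j>\varepsilon bq\Big)\le e^{-c\varepsilon^2bq}.
\]
For large $m$ we may sum over all $q$ and all courses. Along the actual course, \eqref{dich} gives $\Phi_{j-1}\le\Phi_j+2\varepsilon b+\xi_j$. So with probability at least $1-\varepsilon/4$, $\Phi_1$ exceeds the final value of $\Phi$ by at most $3\varepsilon b|\Gamma|$.

Let $F^\pm$ be the sets of free sites with label $\pm$ at the end. No bond joins a free site to a site with the opposite sign or label. Hence the final value of $\Phi$ is
\[
 \cE^-(F^-)+\cE^+(F^+)+(t-a)|S^+\cap B|-\tfrac b2|\partial\Lambda|.
\]
The functions $\nu^\pm$ are increasing, and \eqref{animal} allows us to replace $t$ by $\rho_y$ at the explored sites. So with probability at least $1-\varepsilon/2$,
\begin{equation}\label{split}
 \Phi_1\le\cE^\vs(B\setminus\Lambda)+\cE^{-\vs}(\Lambda)-\tfrac b2|\partial\Lambda|+C\varepsilon b|\partial\Lambda|.
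\end{equation}

\emph{Step 3: comparing the phases inside the contour.} Let $\omega_A$ denote the discs at the sites of $A$. For a fixed finite set $B'$, define
\[
 Z^1_A=\Ex[\cE^\vs(B)\mid\omega_{A^c}]-\cE^\vs(B),\qquad
 Z^2_A=\Ex[\cE^{-\vs}(B')\mid\omega_A]-\Ex\cE^{-\vs}(B').
\]
Both processes satisfy \eqref{incr} with $N=b$. To see this, compare $A$ and $A'$ with $A\cap A'$ and apply \eqref{conc} conditionally. Taking conditional expectations in the first inequality of \eqref{cut} gives, for every $A\subset B$ and every $A\subset B'$ respectively,
\begin{align*}
 \cE^\vs(B\setminus A)&\le\cE^\vs(B)+Z^1_A-\Ex\cE^\vs(A),\\
 \cE^{-\vs}(A)&\le Z_A^2+\Ex\cE^{-\vs}(B')-\Ex\cE^{-\vs}(B'\setminus A).
\end{align*}
Suppose that $B'$ lies in a translate of $B_V$ and that $A\subset B\cap B'$. We add these inequalities and use \eqref{cut}, Lemma~\ref{lem:mean} and $e^\vs\ge e^{-\vs}$. The result is
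\begin{equation}\label{compare}
 \cE^\vs(B\setminus A)+\cE^{-\vs}(A)\le\cE^\vs(B)+Z_A^1+Z_A^2+C\delta b|\partial A|.
\end{equation}

We use two choices of $B'$. If $|\Gamma|\le\ell/3$, take a translate of $Q$ centered at $x$, which contains $\Lambda$. If $|\Gamma|>\ell/3$, take $B'=B_V$. Then $\Lambda$ may contain the one site $y$ of $B\setminus B_V$. Removing $y$ from $\Lambda$ changes its energies by at most $C(b+\rho_y)$. With probability tending to one as $m\to\infty$, this is at most $Cb\le Cb|\partial\Lambda|/\ell$.

Apply Lemma~\ref{lem:chain}, in a sufficiently large cube, to $Z^1$ and to both versions of $Z^2$, and sum over $q$. For large $m$, with probability at least $1-\varepsilon/4$, all three are at most $\varepsilon b|\Gamma|$ at the set $\Lambda$. So \eqref{split} and \eqref{compare} give, with probability at least $1-\varepsilon$,
\[
 \Phi_1\le\cE^\vs(B)-\bigl(\tfrac12-C\delta-C\varepsilon-C/\ell\bigr)b|\partial\Lambda|.
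\]
Choose $\delta$ and $\varepsilon$ small and $V_0$ large, so that the bracket is at least $1/4$. Since $\Lambda\ni x$, this proves \eqref{cost}.
\end{proof}

\subsection{Locating the transition}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We first show that $a\in J_{V_0}$. At $t=a$, assign signs to all the sites of $B_{V_0}$ in turn, each time maximizing $\Phi$. The final value $-\frac b2|\partial S^+|$ is not positive. Summing \eqref{dich} over the finitely many possible sign sequences gives
\[
 \Ex\nu^\pm(B_{V_0})=\Ex\cE^\pm(B_{V_0})\le C(V_0)\varepsilon b.
\]
This is at most $\delta b$ for small $\varepsilon$.

Suppose that $J_V$ is non-empty for some $V\ge V_0$. It is a closed interval. It contains neither $0$, where $s_V^+>1$, nor $2|E_x|$, where $s_V^->1$. So $s_V^+=\delta$ at its left end and $s_V^-=\delta$ at its right end. Since $s_V^\pm\le s^\pm_{V+1}$ and $C\varepsilon<\delta$, Lemma~\ref{lem:stable} forces $e^+<e^-$ at the left end and $e^-<e^+$ at the right end. By continuity, $e^+=e^-$ at some $t_V\in J_V$. There the lemma applies to both signs, so $t_V\in J_{V+1}$. By induction $t_V$ exists for every $V\ge V_0$. Let $t_*$ be a limit point of this sequence.

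Let $\psi_x^-(\Lambda)$ be the probability that a fresh uniform $k$-cycle at $x$ lies in the span of the boundaries of the discs in $\Lambda$. Define $\psi_x^+(\Lambda)$ in the same way, but modulo the edges of the sites outside $\Lambda$. Both increase with $t$. The first increases with $\Lambda$, and the second decreases with $\Lambda$.

Take $t=t_V$ and $\Lambda=B_{V+1}$. For $\vs=-$, \eqref{gap} and Lemma~\ref{lem:site} show that $z'\ge b/8$ with probability at least $1-C\varepsilon$. The second part of that lemma then gives $\psi^-_x\le C\varepsilon$.

For $\vs=+$, lower the intensity at $x$ alone to $t-b/10$. By \eqref{gap} and Lemma~\ref{lem:site}, we still have $\Ex z'\le C\varepsilon b$. When the intensity is raised back to $t$, the mean of $z'$ falls by at least $(b/10)(1-\psi_x^+)$. Hence $\psi_x^+\ge1-C\varepsilon$.

By monotonicity in $\Lambda$ and continuity in $t$, both bounds hold at $t_*$ for every finite $\Lambda$ and every $x\in\Lambda$. Now
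\[
 \frac{d}{dt}\Ex\beta_2(K_\Lambda)=\sum_{x\in\Lambda}\psi_x^-(\Lambda),
\]
so $\hat\beta'(t_*-)\le C\varepsilon$. Counting relations modulo the edges of outside sites changes $\beta_2(K_\Lambda)$ by at most $b|\partial\Lambda|$, and it turns the derivative into $\sum_x\psi_x^+(\Lambda)$. So $\hat\beta'(t_*+)\ge1-C\varepsilon$. Take $C\varepsilon\le\varepsilon_0$.

Finally, suppose that $\beta_2$ were strongly stabilizing at $t_*$. Choose a radius that is a radius of stabilization with probability at least $7/8$. For $t$ close enough to $t_*$, the configurations at $t$ and $t_*$ can be coupled to agree within that radius with probability at least $7/8$. Then $\psi_x^-(\Lambda)\le\varepsilon_0+1/4$ at intensity $t$, for every cube $\Lambda$ and every $x$ far from its boundary. This gives $\hat\beta'(t_*+)\le\varepsilon_0+1/4<1-\varepsilon_0$, a contradiction.
\end{proof}

\end{document}
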